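\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\setenumerate{label=\textnormal{\arabic*)},itemsep=0.5ex}
\newtagform{brackets}{[}{]}\usetagform{brackets}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\cop}{cop}
\newcommand{\ot}{\otimes}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fw}{\mathfrak w}

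\begin{document}

\title{The structure of non-degenerate set-theoretic type solutions of the braid equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the bijective non-degenerate solutions of the braid equation that are coalgebra maps. The coalgebra $X$ is arbitrary and the field is algebraically closed, of any characteristic. Every such solution is conjugate, by an invertible bilinear form $R$, to a map in which each strand acts on the other only through the cocenter of $X$, a cocommutative coalgebra. The braid equation then becomes a Yang--Baxter equation with holonomy for $R$. When the cocenter is trivial, the solutions are $R$-matrices twisted by two automorphisms. We deduce that a bijective solution on a finite dimensional coalgebra is left non-degenerate if and only if it is right non-degenerate. This extends theorems of Rump and of Castelli, Catino and Stefanelli from sets to coalgebras.
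\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Drinfeld proposed in \cite{D} the study of the maps $Y\times Y\to Y\times Y$, with $Y$ a set, that satisfy the braid equation $s_{12}s_{23}s_{12}=s_{23}s_{12}s_{23}$. The non-degenerate ones turned out to be governed by groups and by cycle sets (\cite{ESS,LYZ,Ru}). Since a set can be recovered from the coalgebra that it spans, it is natural to allow other coalgebras. This was done in \cite{AGV,GGVe} under a cocommutativity assumption, which Guccione, Guccione and Valqui removed in \cite{GGV}. They call a solution that is a coalgebra endomorphism of $X\ot X$ a \emph{set-theoretic type solution}, and they show that the dictionary between solutions, $q$-cycle sets and braces survives in this generality. This leaves open which new solutions are gained by giving up cocommutativity. The question has been approached by direct calculation for particular coalgebras, notably incidence coalgebras of posets (\cite{GGV1,GGV2}). Such calculations are already long for small cocommutative coalgebras (\cite{GGV3}).

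There is one evident source of non-cocommutative examples: if an invertible form $R$ on $X\ot X$ satisfies the Yang--Baxter equation, then conjugating the flip by $R$ gives a solution. In this paper we prove that all the bijective non-degenerate solutions are assembled from this construction and cocommutative data. Let $Z(X)$ be the cocenter of $X$, that is, the cocommutative quotient of $X$ whose dual is the center of $X^*$. Our main result (Theorem~\ref{main}) says that each non-degenerate coalgebra automorphism $s$ of $X\ot X$ can be written as
$$
s(x\ot y)=R(x_{(1)}\ot y_{(1)})\,t(x_{(2)}\ot y_{(2)})\,\bar R(x_{(3)}\ot y_{(3)}).
$$
Here $\bar R$ is the convolution inverse of $R$, and $t$ is \emph{cocentral}: under $t$, each of $x$ and $y$ acts on the other only through its class in $Z(X)$. We also determine the freedom in the choice of $R$. No finiteness, semisimplicity or multiplicative structure is assumed.

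Then we translate the braid equation (Theorem~\ref{solutions}). A solution consists of a cocommutative solution on $Z(X)$, a cocentral lift $t$ of it that satisfies the braid equation up to inner automorphisms of the individual strands, and a form $R$ that satisfies a Yang--Baxter equation twisted by $t$. If $Z(X)=k$, only two automorphisms of $X$ and a twisted $R$-matrix remain (Corollary~\ref{trivial}). This covers the incidence coalgebras of all connected locally finite posets.

Rump proved in \cite{Ru} that a finite involutive solution which is non-degenerate on one side is non-degenerate on both. Castelli, Catino and Stefanelli extended this to finite bijective solutions in \cite{CCS}. Using our decomposition, we prove the same for every finite dimensional coalgebra over any field (Theorem~\ref{finite}). In the language of \cite{GGV}, finite dimensional regular $q$-cycle coalgebras are non-degenerate.

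The main theorem does not use the braid equation, and it is a result of Skolem--Noether type. For finite dimensional algebras $A$ and $B$ over an algebraically closed field, it says that each automorphism $\Phi$ of $A\ot B$ with $\Phi(A\ot 1)(1\ot B)=A\ot B$ is the composition of an inner automorphism with one that maps $A\ot1$ into $A\ot Z(B)$ and $1\ot B$ into $Z(A)\ot B$. For central simple $A$, results of this kind are in \cite{BHKV}. To first order, the statement is the K\"unneth formula for the first Hochschild cohomology group. To go beyond first order we borrow from deformation theory Kuranishi's device of fixing a gauge by a linear condition.

The passage from an outer solution to operators between simple modules, which satisfy the braid equation up to scalars, comes from quantum groups at roots of unity (\cite{Re,KR,BGPR}). Our point is that the whole solution, and not only its restriction to the coradical, has this form. For exact factorizations of semisimple tensor categories there is a rigidity theorem in the same spirit in \cite{ENO}. We stress that our results reduce the non-cocommutative theory to cocommutative solutions, automorphisms and $R$-matrices. They do not classify these three ingredients.

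\smallskip
\noindent\textbf{Conventions}\enspace Juxtaposition of maps denotes composition, and it takes precedence over the convolution $*$. A bar over a form always denotes its convolution inverse.

\section{Preliminaries}

We fix a field $k$ and write $\ot$ for $\ot_k$ and $X^n$ for the $n$-th tensor power of $X$. We use the Sweedler notation without the summation sign, and $\tau$ is the flip. Except in the statements of Theorem~\ref{finite} and Corollary~\ref{qcycle}, \emph{all coalgebras are split}, which means that their simple subcoalgebras are matrix coalgebras. This is automatic for pointed coalgebras, and for all coalgebras if $k$ is algebraically closed. The coradical filtration of $C$ is $C_0\subseteq C_1\subseteq\cdots$, and $C_{-1}\coloneqq0$. For a simple subcoalgebra $D$ we let $S_D$ denote its simple right comodule.

\begin{remark}\label{facts}
The following facts are standard (see \cite[Chapter~5]{M1} and \cite{M2}).
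\begin{enumerate}
\item $\Delta(C_n)\subseteq\sum_i C_i\ot C_{n-i}$ and $(C\ot C')_0=C_0\ot C'_0$. A linear map from $C$ to an algebra is convolution invertible if and only if its restriction to $C_0$ is.
\item There is a coalgebra retraction $C\to C_0$. If $\varphi$ is a coalgebra map on $C$, then the coradical of $\varphi(C)$ lies in $\varphi(C_0)$, and $\varphi$ is injective if it is injective on $C_1$.
\item The $C_0$-bicomodule $C_1/C_0$ is the direct sum of its components $N_{D,E}$, on which the left coaction lands in the simple subcoalgebra $D$ and the right one in $E$. These components are nonzero precisely when the corresponding groups $\Ext^1$ between simple comodules are. Distinct $D$ and $E$ are \emph{linked} if $N_{D,E}+N_{E,D}\neq0$. The coalgebra $C$ is the direct sum of indecomposable subcoalgebras, its \emph{blocks}, which correspond to the connected components of this relation.
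\item For simple comodules over two coalgebras,
$$
\Ext^1(S\ot T,S'\ot T')=\bigl(\Ext^1(S,S')\ot\Hom(T,T')\bigr)\oplus\bigl(\Hom(S,S')\ot\Ext^1(T,T')\bigr).
$$
In particular, the blocks of a tensor product are the tensor products of blocks.
\item A morphism between injective comodules is bijective if it is bijective on the socles.
\end{enumerate}
\end{remark}

\subsection{Conjugate maps}

A \emph{form} on $C$ is an element of the convolution algebra $C^*$. For a form $u$ and a linear map $\varphi$ on $C$ we set
$$
(u*\varphi)(c)\coloneqq u(c_{(1)})\varphi(c_{(2)}),\qquad(\varphi*u)(c)\coloneqq\varphi(c_{(1)})u(c_{(2)}),\qquad \lambda_u\coloneqq u*\ide,\qquad\rho_u\coloneqq\ide*u .
$$
If $u$ is invertible, then $u*\ide*\bar u$ is an \emph{inner} automorphism of $C$, and it maps each subcoalgebra onto itself. We say that $u*\varphi*\bar u$, which is the composition of $\varphi$ with this automorphism, is \emph{conjugate} to $\varphi$. By Remark~\ref{facts}(1), an invertible form on a subcoalgebra that contains $C_0$ extends to an invertible form on $C$.

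\begin{lemma}\label{SN}
Any two coalgebra maps from $C$ to a matrix coalgebra are conjugate.
\end{lemma}

\begin{proof}
They correspond to unital algebra maps $j_1,j_2\colon M_d(k)\to C^*$. Since $C_0^*$ is a product of matrix algebras, by the Skolem--Noether theorem we can assume that $j_1$ and $j_2$ agree on $C_0$. Then $u\coloneqq\sum_ij_2(e_{i1})*j_1(e_{1i})$ equals $\epsilon$ on $C_0$. So it is invertible, and $j_2(a)*u=u*j_1(a)$ for all $a$.
\end{proof}

\begin{lemma}\label{twisted}
Let $C$ be indecomposable, let $f,f'\colon C\to C'$ be coalgebra isomorphisms and let $c$ be a form with $f*c=c*f'$. Then $c$ is invertible or vanishes on $C_0$. In particular, a central element of $C^*$ is a multiple of $\epsilon$ on $C_0$.
\end{lemma}

\begin{proof}
We have $\rho_c=h\lambda_c$, where $h\coloneqq f^{-1}f'$. Hence $\rho_c$ and $\lambda_c$ have the same kernel, both on $C$ and on $C_1/C_0$. On $C$ this kernel is a left and a right coideal, and so a subcoalgebra. Therefore, for each simple $D$, the restriction $c|_D$ is zero or invertible. The operators $\lambda_c$ and $\rho_c$ act on $N_{D,E}$ through $c|_D$ and $c|_E$, respectively. So, if $N_{D,E}\neq0$, then $c|_D=0$ if and only if $c|_E=0$. By Remark~\ref{facts}(3) this proves the first assertion. If $c$ is central, then $c|_D=a\epsilon$ for some $a\in k$, and we apply the first assertion to $c-a\epsilon$.
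\end{proof}

We call a $C$-bicomodule \emph{trivial} if it is isomorphic to $C\ot V$ for some vector space $V$.

\begin{lemma}\label{split}
Let $C$ be indecomposable and let $M'\subseteq M$ be trivial $C$-bicomodules. Then $M'$ is a direct summand of $M$, and $M/M'$ is trivial.
\end{lemma}

\begin{proof}
Let $\theta\colon C\ot V\to C\ot W$ be an injective bicomodule map. Each bicomodule endomorphism of $C$ has the form $\lambda_c$ with $c$ central, and so it is a scalar on $C_0$, by Lemma~\ref{twisted}. Hence $\theta=\ide\ot\theta_0$ on $C_0\ot V$, for an injective linear map $\theta_0\colon V\to W$. Write $W=\theta_0(V)\oplus W'$. Together, $\theta$ and the inclusion give a bicomodule map $(C\ot V)\oplus(C\ot W')\to C\ot W$. It is bijective by Remark~\ref{facts}(5), applied to the underlying left comodules.
\end{proof}

\subsection{The cocenter and non-degeneracy}

Let $I(C)$ be the span of the elements $\lambda_q(c)-\rho_q(c)$, with $c\in C$ and $q\in C^*$. Its annihilator is the center of $C^*$. So $I(C)$ is a coideal and $Z(C)\coloneqq C/I(C)$ is a cocommutative coalgebra, the \emph{cocenter} of $C$ (see \cite{TVZ}). We let $\pi$ denote the projection. The cocenter is compatible with direct sums and tensor products, and isomorphisms of coalgebras induce isomorphisms of cocenters. Inner automorphisms induce the identity. By Lemma~\ref{twisted}, if $C$ is indecomposable, then $\pi(C_0)$ is spanned by a group-like element, and it is the coradical of $Z(C)$.

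Two linear maps $\varphi$ and $\psi$ on $C$ \emph{commute} if $\varphi(c_{(1)})\ot\psi(c_{(2)})=\varphi(c_{(2)})\ot\psi(c_{(1)})$ for all $c$. A map on $X\ot Y$ factors through $X\ot Z(Y)$ if and only if it commutes with $\epsilon\ot\ide_Y$. Such a map commutes with all those that factor through $Z(X)\ot Y$.

\begin{definition}
A coalgebra map $\gamma\colon X\ot Y\to X$ is \emph{non-degenerate} if $G_\gamma(x\ot y)\coloneqq\gamma(x\ot y_{(1)})\ot y_{(2)}$ is bijective. Let $s\colon X\ot Y\to Y\ot X$ be a coalgebra map, with components $s_1\coloneqq(\ide\ot\epsilon)s$ and $s_2\coloneqq(\epsilon\ot\ide)s$. We set
$$
G_s(x\ot y)\coloneqq s_2(x\ot y_{(1)})\ot y_{(2)}\qquad\text{and}\qquad H_s(x\ot y)\coloneqq x_{(1)}\ot s_1(x_{(2)}\ot y).
$$
We call $s$ \emph{left non-degenerate} if $G_s$ is bijective, \emph{right non-degenerate} if $H_s$ is bijective, and \emph{non-degenerate} if both are.
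\end{definition}

For $Y=X$ these are the notions of \cite[Definition~1.4]{GGV}. Recall that $s_1$ and $s_2$ are commuting coalgebra maps and that $s=(s_1\ot s_2)\Delta$.

\begin{remark}\label{grouplike}
The map $G_\gamma$ is bijective if and only if $y\mapsto\gamma(-\ot y)$ is convolution invertible in $\Hom(Y,\End(X)^{\op})$. Suppose that $\gamma$ factors through $X\ot Z(Y)$. Then $G_\gamma$ is a coalgebra endomorphism of $X\ot Y$ and it induces an endomorphism $\widehat G_\gamma$ of $X\ot Z(Y)$. By Remark~\ref{facts}(1), the following are equivalent: $G_\gamma$ is bijective; $\widehat G_\gamma$ is bijective; $\gamma(-\ot z)$ is bijective for each group-like element $z$ of $Z(Y)$.
\end{remark}

\begin{lemma}\label{commutant}
Let $\gamma\colon X\ot Y\to X$ be non-degenerate and assume that it factors through $X\ot Z(Y)$. Then each linear map $\psi$ that commutes with $\gamma$ factors through $Z(X)\ot Y$.
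\end{lemma}

\begin{proof}
The map $\psi$ commutes with $\gamma$ and with $\epsilon\ot\pi$. Hence it commutes with $(\gamma\ot(\epsilon\ot\pi))\Delta=\widehat G_\gamma(\ide\ot\pi)$. Since $\widehat G_\gamma$ is bijective, $\psi$ commutes with $\ide\ot\pi$, and so with $\ide_X\ot\epsilon$.
\end{proof}

\section{Non-degenerate isomorphisms vs cocentral isomorphisms}

In this section we prove that every non-degenerate isomorphism is conjugate to a cocentral one. The braid equation plays no role here.

\begin{definition}
A coalgebra map $t\colon X\ot Y\to Y\ot X$ is \emph{cocentral} if $t_1$ factors through $Z(X)\ot Y$ and $t_2$ factors through $X\ot Z(Y)$. A form on $X\ot Y$ is \emph{skew-invertible} if it is invertible in $(X^{\cop}\ot Y)^*$, or, equivalently, in the opposite algebra $(X\ot Y^{\cop})^*$.
\end{definition}

\begin{proposition}\label{criterion}
Let $s=R*t*\bar R$, with $t$ cocentral. The following assertions hold:
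\begin{enumerate}
\item $s$ is left non-degenerate if and only if $t$ is and $\bar R$ is skew-invertible.
\item $s$ is right non-degenerate if and only if $t$ is and $R$ is skew-invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
For a form $u$, set $K_u(x\ot y)\coloneqq x_{(1)}\ot u(x_{(2)}\ot y_{(1)})y_{(2)}$. This is the operator $\lambda_u$ of the coalgebra $X^{\cop}\ot Y$. It is locally finite, so it is injective if and only if it is bijective, which happens if and only if $u$ is skew-invertible. Since $t$ is cocentral,
\begin{align*}
G_s(x\ot y)&=R(x_{(1)}\ot y_{(1)})\bar R(x_{(3)}\ot y_{(2)})\,t_2(x_{(2)}\ot y_{(3)})\ot y_{(4)}=G_tK_{\bar R}\lambda_R(x\ot y),\\
H_s(x\ot y)&=R(x_{(3)}\ot y_{(1)})\bar R(x_{(4)}\ot y_{(3)})\,x_{(1)}\ot t_1(x_{(2)}\ot y_{(2)})=H_tK_R\rho_{\bar R}(x\ot y).
\end{align*}
Both assertions follow, because $\lambda_R$ and $\rho_{\bar R}$ are bijective.
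\end{proof}

The rest of the section is devoted to the following result.

\begin{theorem}\label{main}
Let $s\colon X\ot Y\to Y\ot X$ be a coalgebra isomorphism. Assume that $s$ is non-degenerate, or that $s$ is left non-degenerate and $X$ is finite dimensional. Then there is an invertible form $R$ such that
$$
s=R*t*\bar R\qquad\text{with $t$ cocentral.}
$$
The forms with this property are precisely the products $R*v_1*v_2$, where $v_1$ and $v_2$ are invertible forms that factor through $X\ot Z(Y)$ and $Z(X)\ot Y$, respectively.
\end{theorem}

\subsection{The coradical}

In this subsection $s$ is as in Theorem~\ref{main}. For simple subcoalgebras $D\subseteq X$ and $E\subseteq Y$, the coalgebra $s(D\ot E)$ is simple. We write it as ${}^DE\ot D^E$.

\begin{lemma}\label{simples}
For each $E$, the map $D\mapsto D^E$ is injective. Moreover, $\dim D^E=\dim D$ and $\dim{}^DE=\dim E$.
\end{lemma}

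\begin{proof}
Fix $E$. Since $G_s$ is injective and $G_s(D\ot E)\subseteq D^E\ot E$, we have
\begin{equation}\label{count}
\sum_{D\,:\,D^E=D'}\dim D\le\dim D'\qquad\text{for each simple $D'\subseteq X$.}
\end{equation}
Also, $\dim D\dim E=\dim D^E\dim{}^DE$. If $H_s$ is injective, then $\dim E\le\dim{}^DE$. So $\dim D^E=\dim D$, and injectivity follows from \eqref{count}. If $X$ is finite dimensional, then, summing over $D'$, we see that all the inequalities \eqref{count} are equalities. So $D\mapsto D^E$ is a surjection of a finite set onto itself. Hence it is bijective, and it preserves dimensions.
\end{proof}

\begin{lemma}\label{fiber}
For each simple $E\subseteq Y$, the restriction of $s_2$ to $X\ot E$ is conjugate to $f_E\ot\epsilon$, for some automorphism $f_E$ of $X$.
\end{lemma}

\begin{proof}
Let $B$ be a block of $X$. If $D,D'\subseteq B$ are linked, then so are $D\ot E$ and $D'\ot E$, and so are their images under $s$. Since $D^E\neq D'^E$, Remark~\ref{facts}(4) gives ${}^DE={}^{D'}\!E$. Hence the coradical of $s_1(B\ot E)$ is simple, and by Lemma~\ref{simples} it is isomorphic to $E$. Composing $s_1$ with a retraction onto this coradical, we get a coalgebra map $B\ot E\to E$ that commutes with $s_2$. By Lemma~\ref{SN}, after conjugating both maps, we can assume that it is $\epsilon\ot\ide$. Then $s_2$ factors through $B\ot Z(E)=B$. Doing this for each block, we find that $s_2|_{X\ot E}$ is conjugate to $f\ot\epsilon$, for a coalgebra map $f\colon X\to X$. Since $f(D)=D^E$, the map $f$ is injective on $X_0$.

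It remains to see that $f$ is bijective. Let ${}_fX$ be $X$, regarded as a left $X$-comodule through $f$. Regarded as a left $X$-comodule through $s_2$, the space $X\ot E$ is isomorphic to ${}_fX\ot E$, by the above. It is also isomorphic to the cofree comodule $X\ot E$, via $G_s$. Hence ${}_fX$ is injective, and each simple comodule has the same finite nonzero multiplicity in the socle of ${}_fX$ as in $X_0$. In particular, each simple subcoalgebra of $X$ lies in $f(X)$, and so in $f(X_0)$. Thus $f$ maps $X_0$ bijectively onto $X_0$. Comparing multiplicities, we see that $X_0$ is the whole socle of ${}_fX$. By Remark~\ref{facts}(5), the comodule map $f\colon{}_fX\to X$ is bijective.
\end{proof}

\subsection{Reduced maps}

\begin{notation}
Let $\fz$ be the center of $X^*$, and fix a vector space decomposition $X^*=\fz\oplus\fw$. The map $\delta\colon X^*\to\End(X)$, given by $\delta(p)\coloneqq\lambda_p-\rho_p$, has kernel $\fz$. So we can fix a linear map
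$$
P\colon\End(X)\to\fw\qquad\text{such that $P\delta(p)=p$ for all $p\in\fw$.}
$$
For a map or a form $\varphi$ on $X\ot Y$ and $y\in Y$, we set $\varphi_y\coloneqq\varphi(-\ot y)$. Each form $c$ on $X\ot Y$ decomposes as $c^{\fz}+c^{\fw}$, where $c^{\fz}_y\in\fz$ and $c^{\fw}_y\in\fw$ for all $y$. Finally, $e\coloneqq\ide_X\ot\epsilon$.
\end{notation}

\begin{definition}
A coalgebra map $\alpha\colon X\ot Y\to X$ is \emph{unipotent} if $\alpha=e$ on $X\ot Y_0$. It is \emph{reduced} if, in addition, $P\bigl((\alpha-e)_y\bigr)=0$ for all $y\in Y$.
\end{definition}

Let $\alpha$ and $\alpha'$ be unipotent, let $n\ge0$, and let $c$ be a form that vanishes on $X\ot Y_{n-1}$. Since $\Delta(Y_n)$ lies both in $Y_n\ot Y_0+Y_{n-1}\ot Y$ and in $Y_0\ot Y_n+Y\ot Y_{n-1}$, we have
\begin{equation}\label{key}
(c*\alpha-\alpha'*c)_y=\delta(c_y)\qquad\text{for all $y\in Y_n$.}
\end{equation}

\begin{lemma}\label{reduce}
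Each unipotent map is conjugate to a reduced one.
\end{lemma}

\begin{proof}
Define a form $c$ by $c_y\coloneqq P((\alpha-e)_y)$, and suppose that it vanishes on $X\ot Y_{n-1}$. This is true for $n=1$. The form $u_n\coloneqq\epsilon-c$ is invertible, and
$$
u_n*\alpha*\bar u_n-\alpha=-(c*\alpha-\alpha*c)*\bar u_n .
$$
By \eqref{key}, at $y\in Y_n$ the right hand side equals $-\delta(c_y)$. Hence $u_n*\alpha*\bar u_n$ agrees with $\alpha$ on $X\ot Y_{n-1}$ and satisfies the required condition on $Y_n$. We iterate. Since $u_n=\epsilon$ on $X\ot Y_{n-1}$, the product $\cdots*u_2*u_1$ is a well defined invertible form, and it conjugates $\alpha$ to a reduced map.
\end{proof}

\begin{proposition}\label{core}
Let $s\colon X\ot Y\to Y'\ot X'$ be an isomorphism, where the four coalgebras are indecomposable. Assume that, for each simple $E\subseteq Y$, the restriction of $s_2$ to $X\ot E$ is conjugate to $f_E\ot\epsilon$, with $f_E\colon X\to X'$ an isomorphism. Then $s_2$ is conjugate to a map that factors through $X\ot Z(Y)$ and equals $f\ot\epsilon$ on $X\ot Y_0$, for an isomorphism $f\colon X\to X'$.
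\end{proposition}

\begin{proof}
Let $M$ be $X\ot Y$, regarded as an $X'$-bicomodule through $s_2$, and let $M_n\coloneqq X\ot Y_n$. Since $s$ is an isomorphism, $M$ is trivial. This remains true whenever we replace $s$ by a conjugate. We divide the proof into three steps.

\smallskip
\noindent\emph{Step 1: reduction to the case in which $s_2$ is reduced.}\enspace After a conjugation, $s_2=f_E\ot\epsilon$ on $X\ot E$ for each $E$. Then $M_0$ is trivial, and so is $M/M_0$, by Lemma~\ref{split}. Let $N_{E,F}\subseteq Y_1/Y_0$ be nonzero and take $0\neq\nu\in N_{E,F}$. Then $X\ot\nu$ is a subbicomodule of $M/M_0$. It is a copy of $X$, with left coaction through $f_E$ and right coaction through $f_F$. Projecting onto a suitable summand of $M/M_0$, we get a bicomodule map $\theta$ from this copy of $X$ to $X'$ that does not vanish on $X_0$. The form $c\coloneqq\epsilon\theta$ satisfies $f_E*c=\theta=c*f_F$, and so it is invertible, by Lemma~\ref{twisted}. Thus $f_E$ and $f_F$ are conjugate.

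Since $Y$ is indecomposable, after another conjugation all the $f_E$ are equal to one isomorphism $f$. We use it to identify $X'$ with $X$. Then $\alpha\coloneqq s_2$ is unipotent, and by Lemma~\ref{reduce} we can assume that it is reduced.

\smallskip
\noindent\emph{Step 2: for each $q\in Y^*$ there is a form $c$ that commutes with $\alpha$ and has $c^{\fz}=\epsilon\ot q$.}\enspace Since $\alpha$ is unipotent, $M_n/M_{n-1}$ is the trivial bicomodule $X\ot(Y_n/Y_{n-1})$. By Lemma~\ref{split} and induction on $n$, the bicomodule $M/M_{n-1}$ is trivial and has $M_n/M_{n-1}$ as a direct summand.

Let $z\colon Y_n\to\fz$ be a linear map that vanishes on $Y_{n-1}$. Then $x\ot y\mapsto\lambda_{z(y)}(x)$ is a bicomodule map $M_n\to X$ that vanishes on $M_{n-1}$. So it extends to a bicomodule map $\theta\colon M\to X$. The form $\epsilon\theta$ commutes with $\alpha$, because $\alpha*\epsilon\theta=\theta=\epsilon\theta*\alpha$, and $(\epsilon\theta)_y=z(y)$ for $y\in Y_n$. Therefore we can choose recursively forms $c^{(n)}$, commuting with $\alpha$ and vanishing on $M_{n-1}$, such that
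$$
c^{(n)}=\epsilon\ot q-\bigl(c^{(0)}+\dots+c^{(n-1)}\bigr)^{\fz}\qquad\text{on $M_n$.}
$$
The locally finite sum $c\coloneqq\sum_nc^{(n)}$ has the required properties.

\smallskip
\noindent\emph{Step 3: $\epsilon\ot q$ commutes with $\alpha$.}\enspace Let $c=\epsilon\ot q+c^{\fw}$ be as in Step~2. For $y\in Y$, set $y'\coloneqq\lambda_q(y)-\rho_q(y)$. The equality $c*\alpha=\alpha*c$ reads
\begin{equation}\label{step3}
\alpha_{y'}+(c^{\fw}*\alpha-\alpha*c^{\fw})_y=0 .
\end{equation}
Since $\epsilon(y')=0$ and $\alpha$ is reduced, $P(\alpha_{y'})=0$. Suppose that $c^{\fw}$ vanishes on $X\ot Y_{n-1}$. Applying $P$ to \eqref{step3} and using \eqref{key}, we obtain $c^{\fw}_y=0$ for all $y\in Y_n$. By induction, $c^{\fw}=0$. Now \eqref{step3} says that $\alpha_{y'}=0$. As $q$ and $y$ are arbitrary, $\alpha$ vanishes on $X\ot I(Y)$.
\end{proof}

\begin{lemma}\label{unique}
Let $\gamma,\gamma'\colon X\ot Y\to X$ be non-degenerate coalgebra maps that factor through $X\ot Z(Y)$. If they are conjugate, then they are conjugate by a form that factors through $X\ot Z(Y)$.
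\end{lemma}

\begin{proof}
We have $\gamma'=eG_{\gamma'}$. By Remark~\ref{grouplike}, we can compose both maps with $G_{\gamma'}^{-1}$ and assume that $\gamma'=e$. So $\gamma*w=w*e$ for an invertible form $w$. Working block by block, we can also assume that $X$ and $Y$ are indecomposable. Then $\gamma=f\ot\epsilon$ on $X\ot Y_0$, with $f$ bijective, and $f*w_y=w_y*\ide$ for $y\in Y_0$. Some of these $w_y$ does not vanish on $X_0$. So $f$ is inner, by Lemma~\ref{twisted}. Hence, by Lemma~\ref{reduce} applied to $X\ot Z(Y)$, after conjugating $\gamma$ by a form that factors through $X\ot Z(Y)$, and changing $w$ accordingly, we can assume that $\gamma$ is reduced. We claim that then $\gamma=e$.

A form $z$ commutes with $e$ if and only if $z^{\fw}=0$. Replacing $w$ by $w*z$, for such a $z$, preserves the equality $\gamma*w=w*e$. This equality shows that $w=w^{\fz}$ on $X\ot Y_0$. So $w^{\fz}$ is invertible, and multiplying by its inverse we can assume that $w=\epsilon$ on $X\ot Y_0$. If $n\ge1$ and $z\coloneqq w^{\fz}-\epsilon$ vanishes on $X\ot Y_{n-1}$, then $w*(\epsilon-z)=w-z$ on $X\ot Y_n$. Iterating and passing to the limit, we can assume that $w^{\fz}=\epsilon$. Then
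$$
\gamma-e=w^{\fw}*e-\gamma*w^{\fw}.
$$
Applying $P$ and using \eqref{key}, we get by induction that $w^{\fw}$ vanishes on each $X\ot Y_n$. Hence $\gamma=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B\subseteq X$ and $C\subseteq Y$ be blocks. Then $s(B\ot C)=C'\ot B'$ for some blocks $C'$ and $B'$. For each simple $E\subseteq C$, the automorphism $f_E$ of Lemma~\ref{fiber} maps $B$ onto $B'$. In particular, for fixed $C$, the map $B\mapsto B'$ is bijective. We apply Proposition~\ref{core} to each $B\ot C$ and put together the conjugating forms. This gives an invertible form $R$ such that $t\coloneqq\bar R*s*R$ has the following properties: $t_2$ factors through $X\ot Z(Y)$, and $t_2(-\ot z)$ is bijective for each group-like element $z$ of $Z(Y)$. By Remark~\ref{grouplike}, the map $t_2$ is non-degenerate. Since $t_1$ commutes with $t_2$, Lemma~\ref{commutant} shows that $t$ is cocentral.

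Let $v_1$ and $v_2$ be as in the statement. Conjugation by $v_1$ fixes $t_1$ and preserves the property that $t_2$ factors through $X\ot Z(Y)$, and symmetrically for $v_2$. So $R*v_1*v_2$ can be used in place of $R$. Conversely, suppose that $R*v$ can be used, so that $t=v*t'*\bar v$ with $t'$ cocentral. By Proposition~\ref{criterion}, the map $t'_2$ is non-degenerate. By Lemma~\ref{unique}, we have $t_2=v_1*t'_2*\bar v_1$, for a form $v_1$ that factors through $X\ot Z(Y)$. Then $v_2\coloneqq\bar v_1*v$ commutes with $t'_2$, and so it factors through $Z(X)\ot Y$, by Lemma~\ref{commutant}.
\end{proof}

\begin{corollary}\label{cop}
If $s$ is a non-degenerate coalgebra isomorphism, then it is also non-degenerate as a map $\tilde s\colon X^{\cop}\ot Y^{\cop}\to Y^{\cop}\ot X^{\cop}$.
\end{corollary}

\begin{proof}
Write $s=R*t*\bar R$ with $t$ cocentral. Over the opposite coalgebras, $\tilde s=\bar R*\tilde t*R$. Moreover, $\tilde t$ is cocentral, $G_{\tilde t}=G_t$ and $H_{\tilde t}=H_t$. Now apply Proposition~\ref{criterion} to $s$ and to $\tilde s$.
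\end{proof}

\begin{remark}
The non-degeneracy of $\tilde s$ appears as a separate hypothesis at the end of \cite[Section~2]{GGV}. By Corollary~\ref{cop}, it is equivalent to that of $s$.
\end{remark}

\section{Solutions of the braid equation and $R$-matrices}

In this section we express the braid equation in terms of the decomposition of Theorem~\ref{main}. By a \emph{solution on $X$} we mean a coalgebra endomorphism $s$ of $X^2$ such that $s_{12}s_{23}s_{12}=s_{23}s_{12}s_{23}$.

Let $t$ be a coalgebra endomorphism of $X^2$, let $R$ be an invertible form on $X^2$, and put $R_{12}\coloneqq R\ot\epsilon$ and $R_{23}\coloneqq\epsilon\ot R$. We define
\begin{alignat*}{2}
T&\coloneqq t_{12}t_{23}t_{12},&\qquad U&\coloneqq R_{12}*R_{23}t_{12}*R_{12}t_{23}t_{12},\\
T'&\coloneqq t_{23}t_{12}t_{23},&\qquad V&\coloneqq R_{23}*R_{12}t_{23}*R_{23}t_{12}t_{23}.
\end{alignat*}
For coalgebra maps $\varphi$ and $\psi$, the composition $(v*\psi*\bar v)(u*\varphi*\bar u)$ is the conjugate of $\psi\varphi$ by $u*v\varphi$. Hence, if $s=R*t*\bar R$, then
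\begin{equation}\label{UV}
s_{12}s_{23}s_{12}=U*T*\bar U\qquad\text{and}\qquad s_{23}s_{12}s_{23}=V*T'*\bar V .
\end{equation}
We say that a form on $X^3$ \emph{lives on the $i$-th strand} if it factors through the cocenter in the other two variables. Forms that live on different strands commute.

\begin{theorem}\label{solutions}
The bijective non-degenerate solutions on $X$ are precisely the maps $s=R*t*\bar R$, where:
\begin{enumerate}
\item $t$ is a non-degenerate cocentral automorphism of $X^2$,
\item $R$ is an invertible form on $X^2$, and $R$ and $\bar R$ are skew-invertible,
\item there are invertible forms $w_1$, $w_2$, $w_3$, with $w_i$ living on the $i$-th strand, whose product $w$ satisfies
\begin{equation}\label{holonomy}
T=w*T'*\bar w\qquad\text{and}\qquad U*w=V .
\end{equation}
\end{enumerate}
Moreover, $s$ and $t$ induce the same bijective non-degenerate solution on the cocommutative coalgebra $Z(X)$.
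\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{criterion}, items~1) and~2) describe the non-degenerate automorphisms of $X^2$. By \eqref{UV}, the map $s$ is a solution if and only if $w\coloneqq\bar U*V$ satisfies $T=w*T'*\bar w$. So we must prove that, in this case, $w$ factors as in item~3).

Let $T_i,T'_i\colon X^3\to X$ be the components of $T$ and $T'$. We have $T_3=t_2(t_2\ot\ide)$ and $T'_3=T_3t_{23}$. Both factor through $X\ot Z(X^2)$. At a group-like element of $Z(X^2)$, each is a composition of two automorphisms of the form $t_2(-\ot z)$. So they are non-degenerate, by Remark~\ref{grouplike}. By Lemma~\ref{unique}, there is an invertible form $w_1$, living on the first strand, such that $T_3=w_1*T'_3*\bar w_1$. Symmetrically, $T_1=w_3*T'_1*\bar w_3$, with $w_3$ living on the third strand.

The form $w_1$ commutes with $T_1$ and $T'_1$, and $w_3$ commutes with $T_3$ and $T_3'$. Hence $w_2\coloneqq\bar w_1*\bar w_3*w$ commutes with $T'_3$ and with $T'_1$. By Lemma~\ref{commutant} and its mirror image, $w_2$ factors through the cocenter in the first and in the third variable, as desired.

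Finally, conjugate maps induce the same map on cocenters. The induced solution is non-degenerate because the coalgebra automorphisms $G_t$ and $H_t$ induce automorphisms of $Z(X)^2$.
\end{proof}

\begin{remark}
If $X$ is cocommutative, then $s=t$ and $R$ is irrelevant. This includes the set-theoretic case. If instead $t$ is the flip and $w=\epsilon$, then \eqref{holonomy} is the Yang--Baxter equation $R_{12}*R_{13}*R_{23}=R_{23}*R_{13}*R_{12}$.
\end{remark}

\begin{corollary}\label{trivial}
Assume that $Z(X)=k$. The bijective non-degenerate solutions on $X$ are precisely the maps
$$
s(x\ot y)=R(x_{(1)}\ot y_{(1)})\,f(y_{(2)})\ot g(x_{(2)})\,\bar R(x_{(3)}\ot y_{(3)}),
$$
where $f$ and $g$ are automorphisms of $X$, the forms $R$ and $\bar R$ are skew-invertible, and there is an invertible $w\in X^*$ such that $gf=w*fg*\bar w$ and
\begin{multline*}
R(x_{(1)}\ot y_{(1)})\,R\bigl(g(x_{(2)})\ot z_{(1)}\bigr)\,R\bigl(f(y_{(2)})\ot f(z_{(2)})\bigr)\,w(y_{(3)})\\
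=R(y_{(1)}\ot z_{(1)})\,R\bigl(x_{(1)}\ot f(z_{(2)})\bigr)\,R\bigl(g(x_{(2)})\ot g(y_{(2)})\bigr)
\end{multline*}
for all $x,y,z\in X$. The triples that define the same solution as $(f,g,R)$ are those of the form $\bigl(\bar b*f*b,\ \bar a*g*a,\ R*(a\ot b)\bigr)$, with $a,b\in X^*$ invertible.
\end{corollary}

\begin{proof}
Here the non-degenerate cocentral automorphisms are the maps $t(x\ot y)=f(y)\ot g(x)$. For these,
$$
T(x\ot y\ot z)=f^2(z)\ot gf(y)\ot g^2(x)\quad\text{and}\quad T'(x\ot y\ot z)=f^2(z)\ot fg(y)\ot g^2(x).
$$
Hence the forms $w_1$ and $w_3$ of Theorem~\ref{solutions} are central, and so they are scalars, which we absorb into $w_2$. Then \eqref{holonomy} becomes the two stated equalities. The last assertion follows from Theorem~\ref{main}.
\end{proof}

\begin{remark}
The hypothesis $Z(X)=k$ holds for matrix coalgebras, for incidence coalgebras of connected locally finite posets, and for the underlying coalgebras of the Taft algebras. For pointed $X$, an invertible form is always skew-invertible, by Remark~\ref{facts}(1). So, for connected posets, the system of equations in the coefficients of $s$ obtained in \cite[Section~4]{GGV1} reduces to the two equalities above. The data $(R,f,g)$ resemble those of an oriented quantum algebra in the sense of Kauffman and Radford \cite{KaR}.
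\end{remark}

\begin{corollary}\label{inner}
Assume that $X$ is pointed, that $Z(X)=k$ and that all the automorphisms of $X$ are inner. Then $R\mapsto R*\tau*\bar R$ induces a bijection from the invertible solutions of $R_{12}*R_{13}*R_{23}=R_{23}*R_{13}*R_{12}$, taken up to scalars, onto the bijective non-degenerate solutions on $X$.
\end{corollary}

\begin{proof}
In Corollary~\ref{trivial} we can take $f=g=\ide$. Then $w$, $a$ and $b$ are central, and so they are scalars. Taking $x=y=z$ group-like, we obtain $w=\epsilon$.
\end{proof}

\begin{example}
Let $X$ be the incidence coalgebra of a chain with $n$ elements. Its dual is the algebra of upper triangular $n\times n$ matrices, whose center is $k$ and whose automorphisms are inner. By Corollary~\ref{inner}, the bijective non-degenerate solutions on $X$ are the invertible $R$-matrices that are upper triangular in each tensor factor, up to scalars. For $n=2$, the solution of \cite[Example~2.15]{GGV} corresponds to
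$$
R=\bar R=e_{11}\ot e_{11}+e_{11}\ot e_{22}+e_{22}\ot e_{11}-e_{22}\ot e_{22}+e_{12}\ot e_{12}.
$$
\end{example}

\section{Finite dimensional solutions}

In this section we prove that, in finite dimension, one non-degeneracy condition implies the other.

\begin{theorem}\label{finite}
Let $X$ be a finite dimensional coalgebra over an arbitrary field. A bijective solution on $X$ is left non-degenerate if and only if it is right non-degenerate.
\end{theorem}

We will use the set-theoretic case, proved in \cite[Section~3]{CCS}. It says that, for a bijective solution $(a,b)\mapsto({}^ab,a^b)$ on a finite set, all the maps $a\mapsto a^b$ are bijective if and only if all the maps $b\mapsto{}^ab$ are. We also need a lemma on $R$-matrices, for which we claim no novelty. Its proof uses the analogue of the Drinfeld element, in a way familiar from the theory of skew-invertible $R$-matrices (see \cite{O}).

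\begin{lemma}\label{linear}
Let $V$ be finite dimensional, let $B\coloneqq\End(V)$, and let $r\in B\ot B$ be invertible and satisfy $r_{12}r_{13}r_{23}=r_{23}r_{13}r_{12}$. If $r$ is invertible in $B\ot B^{\op}$, then so is $r^{-1}$.
\end{lemma}

\begin{proof}
Omitting summation signs, write $r=a\ot b$ and $r^{-1}=a'\ot b'$, and let $\tilde r=\alpha\ot\beta$ be the inverse of $r$ in $B\ot B^{\op}$. Set $u\coloneqq\beta\alpha$. From $\alpha a\ot b\beta=1\ot1$ we get $bua=1$. In the algebra $B\ot B^{\op}\ot B$, the equality $r_{23}^{-1}r_{12}r_{13}=r_{13}r_{12}r_{23}^{-1}$ says that $r_{12}$ conjugates $a\ot a'\ot b'b$ to $a\ot a'\ot bb'$. Multiplying on both sides by $\tilde r_{12}$ in this algebra, we obtain
$$
a\alpha\ot\beta a'\ot b'b=\alpha a\ot a'\beta\ot bb'.
$$
Applying $x\ot y\ot z\mapsto yx\ot z$, we get $u\ot1=a'ua\ot bb'$. In other words, $u\ot 1=r^{-1}(u\ot1)r$ in $B\ot B^{\op}$. Hence
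\begin{equation}\label{drinfeld}
(u\ot1)\tilde r=r^{-1}(u\ot1).
\end{equation}
Let $B'\subseteq B$ be the algebra of operators that preserve $\ker u$. By \eqref{drinfeld}, the element $\tilde r$ lies in the finite dimensional algebra $B'\ot B^{\op}$, and so its inverse $r$ does too. Therefore $1=bua$ vanishes on $\ker u$, and $u$ is invertible. By \eqref{drinfeld} again, $r^{-1}$ is conjugate to $\tilde r$ in $B\ot B^{\op}$.
\end{proof}

From here to the end of the proof of Theorem~\ref{finite}, we assume that $k$ is algebraically closed and that $s$ is a bijective left non-degenerate solution on a finite dimensional coalgebra $X$. By Theorem~\ref{main} and Proposition~\ref{criterion}, we can write $s=R*t*\bar R$, where $t$ is cocentral and left non-degenerate, and $\bar R$ is skew-invertible.

On the finite set of simple subcoalgebras of $X$, the map $(D,E)\mapsto({}^DE,D^E)$ is a bijective solution. By Lemma~\ref{simples} and \cite{CCS}, the maps $D\mapsto D^E$ and $E\mapsto{}^DE$ are bijective, and they preserve dimensions. We define endomorphisms $f_E$ and $g_D$ of $X$ by
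$$
t_2=f_E\ot\epsilon\ \text{ on $X\ot E$}\qquad\text{and}\qquad t_1=\epsilon\ot g_D\ \text{ on $D\ot X$.}
$$
Each $f_E$ is bijective, and each $g_D$ is bijective on $X_0$.

\begin{lemma}\label{tright}
The map $t$ is right non-degenerate.
\end{lemma}

\begin{proof}
By the mirror image of Remark~\ref{grouplike}, we must show that each $g_D$ is injective. By items~2) and~3) of Remark~\ref{facts}, it suffices to show that corestriction along $g_D$ is injective on each group $\Ext^1(S_E,S_F)$.

Assume first that $E\neq F$, so that ${}^DE\neq{}^DF$. By Remark~\ref{facts}(4), the map $t$ induces an isomorphism
$$
\Ext^1(S_E,S_F)=\Ext^1(S_D\ot S_E,S_D\ot S_F)\longrightarrow\Ext^1(S_{{}^DE},S_{{}^DF})\ot\Hom(S_{D^E},S_{D^F}).
$$
Corestriction to the first tensor factor of $X^2$ is injective on the target. The composition sends an extension to a direct sum of copies of its corestriction along $g_D$. This settles this case.

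Now let $E=F$, and set $W_D\coloneqq\Ext^1(S_D,S_D)$. The group of self-extensions of $S_D\ot S_E$ is $W_D\oplus W_E$. So $s$ induces linear isomorphisms
$$
L_{D,E}\colon W_D\oplus W_E\longrightarrow W_{{}^DE}\oplus W_{D^E}.
$$
They involve no choices, because the endomorphisms of simple comodules are scalars. Hence they define a solution on the disjoint union of the $W_D$. Conjugate maps give isomorphic corestriction functors, so $t$ induces the same $L_{D,E}$. Therefore the block $W_D\to W_{D^E}$ of $L_{D,E}$ is induced by $f_E$, and so it is invertible. The block $W_E\to W_{{}^DE}$ is induced by $g_D$, and we must prove that it is invertible too. It is a square matrix, by a dimension count.

Choose bases. Let $\Lambda\subseteq k$ be the ring generated by the entries of all the $L_{D,E}$, the inverses of their determinants, and the inverses of the determinants of the blocks $W_D\to W_{D^E}$. The quotient of $\Lambda$ by a maximal ideal is a finite field. Over this field, the same matrices define a bijective solution on a finite set, for which all the maps $a\mapsto a^b$ are bijective. By \cite{CCS}, all the maps $b\mapsto{}^ab$ are bijective. So the determinants of the blocks $W_E\to W_{{}^DE}$ are nonzero in the finite field, and hence in $k$.
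\end{proof}

\begin{lemma}\label{Rright}
The form $R$ is skew-invertible.
\end{lemma}

\begin{proof}
Let $R_{D,E}\in D^*\ot E^*=\End(S_D\ot S_E)$ be the restriction of $R$ to $D\ot E$. By Remark~\ref{facts}(1), the form $R$ is skew-invertible if and only if the partial transpose of each $R_{D,E}$ is invertible. We know that this holds for the $R_{D,E}^{-1}$.

The corestriction of $S_D\ot S_E$ along $s$ is simple. So there is an intertwining isomorphism
$$
c_{D,E}\colon S_D\ot S_E\longrightarrow S_{{}^DE}\ot S_{D^E},
$$
unique up to a scalar. On $D\ot E$ we have $t=\tau(f_E\ot g_D)$. Hence $c_{D,E}=\tau(\theta\ot\theta')R_{D,E}^{-1}$, for some linear isomorphisms $\theta\colon S_D\to S_{D^E}$ and $\theta'\colon S_E\to S_{{}^DE}$.

Since $s$ is a solution, the $c_{D,E}$ satisfy the braid equation on each $S_D\ot S_E\ot S_F$ up to a scalar. Fix bases of the $S_D$ and normalize the $c_{D,E}$ to have determinant $1$. Taking determinants, we see that these scalars are roots of unity. Let $m$ be a common multiple of their orders. Then the maps $c_{D,E}^{\ot m}$ define an invertible solution $c$ of the braid equation on the vector space $V\coloneqq\bigoplus_DS_D^{\ot m}$, and $r\coloneqq\tau c$ satisfies the Yang--Baxter equation.

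The maps $(D,E)\mapsto(D,{}^DE)$ and $(D,E)\mapsto(D^E,E)$ are bijective. Therefore the partial transposes of $r$ and $r^{-1}$ have exactly one nonzero block in each block row and each block column. Up to isomorphisms, these blocks are the $m$-th tensor powers of the partial transposes of the $R_{D,E}^{-1}$ and of the $R_{D,E}$, respectively. So the partial transpose of $r$ is invertible, that is, $r$ is invertible in $\End(V)\ot\End(V)^{\op}$. By Lemma~\ref{linear}, the same is true of $r^{-1}$, and hence the partial transpose of each $R_{D,E}$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Extension of scalars does not affect the bijectivity of $s$, $G_s$ and $H_s$, so we can assume that $k$ is algebraically closed. If $s$ is left non-degenerate, then it is right non-degenerate, by Lemmas~\ref{tright} and~\ref{Rright} and Proposition~\ref{criterion}. For the converse, apply this to the solution $\tau s\tau$ on $X^{\cop}$.
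\end{proof}

\begin{corollary}\label{qcycle}
Over any field, each finite dimensional regular $q$-cycle coalgebra is non-degenerate.
\end{corollary}

\begin{proof}
By \cite[Corollary~4.12]{GGV}, regular $q$-cycle coalgebras correspond to bijective left non-degenerate solutions, and the non-degenerate ones correspond to bijective non-degenerate solutions.
\end{proof}

\begin{remark}
For $X=kY$, Theorem~\ref{finite} is the result of \cite{CCS} used in its proof. Finite dimensionality cannot be dropped, since there are infinite degenerate cycle sets (see \cite{Ru}).
\end{remark}

\end{document}
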